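# Heat exchange between chaotic Hamiltonian systems: when the fluctuation relation needs time reversal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two exponentially mixing Anosov Hamiltonian systems joined by a coupling of strength $\varepsilon$. We assume neither time-reversal symmetry nor Gaussian statistics. We prove an expansion of the micro-canonical energy transition probability to all orders in $\varepsilon$. Its first term is a reversible diffusion, approached at the generically optimal rate $\varepsilon$. Detailed balance fails at the next order by an explicit amount, governed by the triple correlation of the energy current. We also determine the asymmetry of the heat distribution between the mixing time and the equilibration time. For a generic interaction, microscopic irreversibility outweighs the temperature difference until the geometric mean of these two times.

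Fluctuation relations for exchanged heat are usually deduced from microscopic reversibility, as in the work of Jarzynski and Wójcik [2]. Rugh [1] proposed that, for two weakly coupled isolated systems, a Gaussian hypothesis could replace reversibility. Let $p_t(x|y)$ be the distribution at time $t$ of the energy of the first system, started at $y$. Write $m_t$ for its mean displacement, $\sigma_t^2$ for its variance, and $\beta=1/T_1-1/T_2$. For times between mixing and equilibration he obtained
$$m_t=\tfrac12\sigma_t^2\beta,\qquad \log\frac{p_t(y+u|y)}{p_t(y-u|y)}=\beta u. \tag{1}$$

Related drift formulae come from cumulant and Fokker–Planck arguments [3–6]. The latter add a term involving the derivative of the diffusion coefficient; see [7] for a recent use. The closest theorem is due to Dolgopyat and Liverani [8], building on [9]. They prove that the energies of weakly coupled geodesic flows converge to a reversible diffusion. Their model is time-reversible, and they give no rate. Wouters and Gottwald [10] computed Edgeworth corrections for slow-fast systems. Their calculation is formal, and they note that it does not establish the expansion for any given class of dynamics.

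A diffusion limit alone cannot decide whether (1) holds. For typical $u$ and $t\ll\varepsilon^{-2}$, the term $\beta u$ is itself a small correction to the central limit theorem. Our purpose is to control such corrections directly from Hamilton's equations. We obtain:

- the expansion (11), to all orders;
- the corrected forms (12) and (15) of the two relations in (1), with error bounds;
- the first violation of detailed balance, (16).

The method combines classical corrector expansions [11] with cone estimates of the kind used for Anosov transfer operators [12,13]. The correctors are distributions. They can be integrated against the evolving ensemble because the two are singular in different directions.

## I. Two chaotic systems in weak contact

Let $H_1,H_2$ be smooth Hamiltonians, bounded below, with vector fields $Y_1,Y_2$. Let $U$ be a smooth bounded function on the product phase space, and suppose that $H=H_1+H_2+\varepsilon U$ has a complete flow. Fix the total energy $E$ and put $z=H_1$.

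With $m$ the Liouville measure, the ensemble $\delta(z-y)\delta(H-E)\,m$ has a total mass $e^{f_\varepsilon(y)}$. We normalize it and denote by $p_t(dx|y)$ the law of $z_t$, the value of $z$ at time $t$. The initial energy $y$ lies in an open interval $I$ on which we make two assumptions.

*Hyperbolicity.* $H_1$ and $H_2$ are proper submersions over $I$ and $E-I$, respectively. The corresponding energy shells are connected, and the flows on them are Anosov.

*Mixing.* On these shells the micro-canonical correlations of $C^r$ functions $a_1,a_2$ are bounded by $Ce^{-\gamma|t|}\|a_1\|_{C^r}\|a_2\|_{C^r}$. The constants $C,\gamma,r$ are locally uniform in the energy.

Applying the bound in one variable at a time gives the same bound on $M_x=\{H_1=x,\ H_2=E-x\}$. Let $\langle\cdot\rangle_x$ be the product micro-canonical average there.

The energy current is $j=-Y_1U$, so that $\dot z=\varepsilon j$ and $\langle j\rangle_x=0$. Writing $j_s$ for its evolution under the uncoupled flow, set
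$$D(x)=\int_0^\infty\langle j\,j_s\rangle_x\,ds,\qquad \kappa(x)=\iint_{0<s<s'}\langle j\,j_s\,j_{s'}\rangle_x\,ds\,ds'. \tag{2}$$
Convergence and smoothness will follow from Section II. We have $D\ge0$, since $2D$ is an asymptotic variance. The function $f=f_0$ is the sum of the two micro-canonical entropies, and $\beta=f'$. Put $b=\beta D+D'$.

Call $U$ *confined* if it vanishes whenever $z$ is outside some compact interval $J\subset I$. We assume this for now, enlarging $J$ to contain $y$. At the end of Section III we pass to general $U$.

Shrink $I$ to a relatively compact neighbourhood of $J$, and let $M=\bigcup_{x\in I}M_x$. Move points along a vector field transverse to the shells of $H_2$. By the implicit function theorem this identifies $M$ with $\{H=E,\ z\in I\}$, preserving $z$. The dynamics becomes a flow $\Phi_\varepsilon^t$ on the fixed manifold $M$, with a vector field smooth in $\varepsilon$:
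$$V_\varepsilon\sim V_0+\varepsilon V_1+\varepsilon^2V_2+\cdots,\qquad V_0=Y_1+Y_2,\qquad V_\varepsilon z=\varepsilon j_\varepsilon,\quad j_\varepsilon=j+O(\varepsilon).$$
It preserves a smooth measure $\mu_\varepsilon$ whose $z$-marginal is $e^{f_\varepsilon}$. Write $\Pi F(x)=\langle F\rangle_x$. The initial ensemble is then
$$\nu^y(F)=\Pi(\rho_\varepsilon F)(y),$$
where $\rho_\varepsilon$ is smooth in all variables, $\rho_0=1$ and $\Pi\rho_\varepsilon=1$.

Since $V_\varepsilon=V_0$ for $z\notin J$, a cut-off function of $z$ equal to one near $J$ commutes with every $V_\varepsilon$. We may therefore take all measures and observables to be supported in a fixed compact invariant set. All estimates below refer to that set.

The stable and unstable bundles of each subsystem vary continuously with the energy. Their sum is symplectic. Its symplectic complement is an invariant plane spanned by $Y_i$ and a continuous field $Y$ with $dH_i(Y)=1$. The flow sends $Y$ to $Y+c_tY_i$, where $c_t$ is a continuous additive cocycle, so $c_t=O(1+|t|)$.

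Thus $TM=E^u\oplus E^{cs}$, with exponential expansion on $E^u$ and at most linear forward growth on $E^{cs}$. Dually, $T^*M=\mathcal A\oplus\mathcal B$, where $\mathcal A$ annihilates $E^{cs}$ and $\mathcal B$ annihilates $E^u$. For $t\geq 0$,
$$|(D\Phi_0^t)^T\xi|\ge ce^{\lambda t}|\xi|\ \ (\xi\in\mathcal A),\qquad |(D\Phi_0^t)^T\xi|\le C(1+t)|\xi|\ \ (\xi\in\mathcal B). \tag{3}$$
Note that $dz\in\mathcal B$. We use the cones $\mathcal C_a=\{|\xi_{\mathcal B}|\le a|\xi_{\mathcal A}|\}$.

## II. Ensembles and observables

We use the standard calculus of wave front sets and pseudodifferential operators [14]. The Sobolev norms $\|\cdot\|_k$ are taken with respect to $\mu_0$, which also identifies measures with distributions. A *cut-off* is a pseudodifferential operator $P$ of order zero with principal symbol in $[0,1]$. The phrases "$P=1$" and "$P=0$" on a cone are meant microlocally.

Consider $\mathcal Lu=v\cdot(u\circ\Theta)$, with $v$ smooth and $\Theta$ a diffeomorphism. It turns a frequency $\xi'$ into $\xi=D\Theta^T\xi'$. Suppose that every $\xi$ in the microsupport of $P$ comes from a $\xi'$ near which $P=1$, and that $|\xi|\le\theta|\xi'|$ there. If $|v|\,|\det D\Theta|^{-1/2}\le\Gamma$, then for all $k,s\ge0$,
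$$\|P\mathcal Lu\|_k\le2\Gamma\theta^k\|Pu\|_k+C_{k,s}\|u\|_{-s}. \tag{4}$$

Indeed, $P\mathcal L(1-P)$ is smoothing. After conjugation by an elliptic operator with symbol $|\xi|^k$, the operator $P\mathcal L$ is a unitary change of variables followed by an operator of order zero. The principal symbol of the latter is bounded by $\Gamma\theta^k$. Hence
$$\|P\mathcal Lu\|_k\le\tfrac32\Gamma\theta^k\|Pu\|_k+C\|Pu\|_{k-1/2}+C\|u\|_{-s},$$
and interpolation absorbs the middle term. The constants are uniform over compact families of $(v,\Theta)$.

Call a family of complex measures *regular* if the total variations are bounded and, for some cut-off $P$ equal to one near $\mathcal A$, each norm $\|P\nu\|_k$ is bounded on the family. The ensembles $\nu^y$, $y\in J$, form a regular family, because their singular directions are multiples of $dz$. Multiplication by a smooth function preserves regularity.

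For complex $|\zeta|\le1$ define
$$Q_t=\int_0^tj_\varepsilon\circ\Phi_\varepsilon^s\,ds=\frac{z_t-z_0}{\varepsilon},\qquad \nu_t^\zeta=(\Phi_\varepsilon^t)_*(e^{\zeta Q_t}\nu).$$
Let $N_t$ be the ratio of the total variations of $\nu_t^\zeta$ and $\nu$. It equals one for imaginary $\zeta$. We abbreviate $\nu_t^0$ to $\nu_t$.

Given a regular family, choose $P=1$ on $\mathcal C_a$, with microsupport in $\mathcal C_{2a}$. Take $a$ so small that the norms $\|P\nu\|_k$ are bounded. By (3) and continuity there is a $T$ such that, for small $\varepsilon$, the map $(D\Phi_\varepsilon^T)^T$ sends $\mathcal C_{2a}$ into $\mathcal C_{a/2}$ and at least doubles lengths there.

The step from $\nu_{nT}^\zeta/N_{nT}$ to $\nu_{(n+1)T}^\zeta/N_{(n+1)T}$ is an operator $\mathcal L$ with $\Theta=\Phi_\varepsilon^{-T}$. Its weight belongs to a compact family, because $N_{nT}/N_{(n+1)T}$ lies between $e^{-CT}$ and $e^{CT}$. Thus (4) holds with $\theta=1/2$.

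For all large $k$ the factor $2\Gamma2^{-k}$ is below $1/2$. For $s>\dim M/2$ the last term of (4) is controlled by the total variation. Iteration gives a bound independent of $n$. The remaining time, at most $T$, only requires a narrower cone and a smaller $\varepsilon$, since $\Phi_0^t$ preserves $\mathcal A$. This proves:

**Regularity of Ensembles.** *If $\nu$ ranges over a regular family, then the measures $\nu_t^\zeta/N_t$, with $t\ge0$, $|\zeta|\le1$ and $\varepsilon$ small, form a regular family. Each bound depends linearly on finitely many of the initial bounds.*

For observables we use the Fréchet space $\mathcal F_s$ of distributions in $H^{-s}$ with wave front set in $\mathcal A$. Its seminorms are $\|F\|_{-s}$ and $\|PF\|_k$, for cut-offs $P$ vanishing near $\mathcal A$. "Bounded in $\mathcal F$" will mean bounded in some $\mathcal F_s$.

Vector fields map $\mathcal F_s$ continuously to $\mathcal F_{s+1}$. The operators $e^{tV_0}F=F\circ\Phi_0^t$ preserve $\mathcal F_s$. Since $dz\notin\mathcal A$, the average $\Pi$ maps $\mathcal F_s$ continuously to smooth functions of $z$.

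A regular measure can be paired with $F\in\mathcal F_s$ by
$$\nu(F)=(P\nu)(F)+\nu\big((1-P^T)F\big), \tag{5}$$
with $P=1$ near $\mathcal A$. One factor in each term is smooth, so the pairing is bounded by a seminorm of $F$. Mollifying $F$ extends the chain rule to this setting:
$$\frac d{dt}\nu_t^\zeta(F)=\nu_t^\zeta\big((V_\varepsilon+\zeta j_\varepsilon)F\big). \tag{6}$$

We next show that $F_t=e^{tV_0}(1-\Pi)F$ decays. For smooth $\psi$,
$$\int F_t\psi\,d\mu_0=\int F\psi_t\,d\mu_0,\qquad \psi_t=\big((1-\Pi)\psi\big)\circ\Phi_0^{-t}.$$
By mixing, $\psi_t$ decays exponentially in a negative Sobolev norm. By the regularity statement at $\varepsilon=0$, every norm $\|P\psi_t\|_k$ is bounded, for a suitable $P$ equal to one near $\mathcal A$. Interpolation shows that $\|P\psi_t\|_s$ decays exponentially. These bounds involve finitely many derivatives of $\psi$. The decomposition (5) therefore gives exponential decay of $\|F_t\|_{-s'}$ for some $s'$.

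Now take $P=1$ outside $\mathcal C_{2a}$ and $P=0$ on $\mathcal C_a$. By (3), for large $T$ inequality (4) applies to $e^{TV_0}$, with $\Gamma=1$ and $\theta=C_a(1+T)$. As $T$ is arbitrary, iteration shows that $\|PF_t\|_k$ grows more slowly than any exponential, for every $k$. Interpolation with the decay in $H^{-s'}$ yields:

**Decay of Observables.** *For each $s$ there is an $s'$ with the following property. For every seminorm $p$ of $\mathcal F_{s'}$ there are $\gamma>0$ and a continuous seminorm $q$ of $\mathcal F_s$ such that*
$$p\big(e^{tV_0}(1-\Pi)F\big)\le e^{-\gamma t}q(F),\qquad t\ge0.$$

Hence $R=\int_0^\infty e^{tV_0}(1-\Pi)\,dt$ is continuous from $\mathcal F_s$ to $\mathcal F_{s'}$. It commutes with multiplication by functions of $z$, and
$$V_0R=-(1-\Pi),\qquad \Pi R=R\Pi=0.$$
In particular, $D=\Pi(jRj)$ and $\kappa=\Pi(jR(jRj))$ are smooth. Applying the decay estimate twice shows that triple correlations of centred smooth functions decay exponentially in both time gaps.

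We record one more consequence. Differentiate $\nu_s^\zeta(e^{(t-s)V_0}F)$ in $s$ and use (6). For imaginary $\zeta$ this gives
$$\nu_t^\zeta(F)=O(e^{-\gamma t}+\varepsilon+|\zeta|)\qquad\text{if }\Pi F=0. \tag{7}$$

## III. The transition probability to all orders

For a function $\varphi$ of $z$ we have $\Pi V_1\varphi=\varphi'\,\Pi j=0$. Define
$$\chi_1=RV_1\varphi,\qquad \chi_2=R(V_1\chi_1+V_2\varphi),\qquad \chi_3=R(V_1\chi_2+V_2\chi_1+V_3\varphi).$$
Each $\chi_n$ has the form $\sum_{k=1}^n\varphi^{(k)}\chi_{n,k}$, with fixed $\chi_{n,k}\in\mathcal F$ of zero average. Put $W\varphi=\varphi+\varepsilon\chi_1+\varepsilon^2\chi_2+\varepsilon^3\chi_3$. Collecting powers of $\varepsilon$ gives
$$V_\varepsilon W\varphi=\varepsilon^2G\varphi+\varepsilon^3G_1\varphi+\varepsilon^4\sum_{k=1}^4\varphi^{(k)}F_{k,\varepsilon}. \tag{8}$$
Here the $F_{k,\varepsilon}$ are bounded in $\mathcal F$, and
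$$G\varphi=\Pi(V_1\chi_1+V_2\varphi),\qquad G_1\varphi=\Pi(V_1\chi_2+V_2\chi_1+V_3\varphi).$$
These are differential operators with smooth coefficients supported in $J$. They annihilate constants, and their leading terms are $D\partial^2$ and $\kappa\partial^3$.

Integrating (8) against the invariant measure $\mu_\varepsilon$ gives
$$\int e^{f_\varepsilon}(G+\varepsilon G_1)\varphi\,dx=O(\varepsilon^2). \tag{9}$$
The leading order determines the first-order coefficient of $G$:
$$G=e^{-f}\partial\,e^fD\,\partial=D\partial^2+b\,\partial.$$
As $D$ is smooth and nonnegative, $G$ generates a unique diffusion. The equation $\partial_\tau u=Gu+\text{source}$ has smooth solutions for smooth data, even where $D$ vanishes [15, §3.2].

We now construct an approximate solution of $\partial_tF=V_\varepsilon F$, $F(0)=\varphi$, in the form
$$F^{[N]}(t)=\sum_{n=0}^N\varepsilon^n\big(F_n(\tau)+L_n(t)\big),\qquad \tau=\varepsilon^2t.$$
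The slow terms must satisfy $\partial_\tau F_{n-2}=\sum_{i=0}^nV_iF_{n-i}$, where terms of negative index are zero. With $u_n=\Pi F_n$, this is achieved by
$$F_n=u_n+R\Big(\sum_{i=1}^nV_iF_{n-i}-\partial_\tau F_{n-2}\Big),\qquad \partial_\tau u_n=\Pi\sum_{i=1}^{n+2}V_iF_{n+2-i}.$$
Because $\Pi V_1$ vanishes on functions of $z$, the second equation is $\partial_\tau u_n=Gu_n$ plus a source determined by $u_0,\dots,u_{n-1}$. The source is zero for $n=0$ and is $G_1u_0$ for $n=1$.

The terms $L_n$ correct the initial condition. Set $L_0=0$ and $S_n=\sum_{i=1}^nV_iL_{n-i}$. For $n\ge1$ put
$$L_n(t)=-e^{tV_0}(1-\Pi)F_n(0)+\int_0^te^{(t-s)V_0}(1-\Pi)S_n(s)\,ds-\int_t^\infty\Pi S_n(s)\,ds.$$
Then $\partial_tL_n=V_0L_n+S_n$. By induction, each $L_n$ decays exponentially in every seminorm of some $\mathcal F_s$.

Choose $u_0(0)=\varphi$ and $u_n(0)=-\Pi L_n(0)$ for $n\geq1$. There is no circularity, since $(1-\Pi)F_n$ and $L_n$ depend only on earlier terms. In particular $\Pi L_1=0$ and $u_1(0)=0$.

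We now have $F^{[N]}(0)=\varphi$. For $\tau\le\tau_0$, the residual $(\partial_t-V_\varepsilon)F^{[N]}$ is $O(\varepsilon^{N+1})$ in $\mathcal F$. Differentiating $\nu_s(F^{[N]}(t-s))$ and using regularity, we obtain
$$\nu_t(\varphi)=\nu\big(F^{[N]}(t)\big)+O(t\varepsilon^{N+1})=\nu\big(F^{[N]}(t)\big)+O(\varepsilon^{N-1}). \tag{10}$$
Replace $N$ by $N+2$, take $\nu=\nu^y$, and expand $\rho_\varepsilon$. Since $\Pi\rho_\varepsilon=1$, the coefficient of $\varepsilon$ is just $u_1$. We have proved:

**Expansion Theorem.** *Let $U$ be confined and $\varphi$ smooth. There are smooth functions $a_n(\tau,y)$ and $\ell_n(t,y)$, independent of $\varepsilon$, with $\ell_n$ decaying exponentially in $t$, such that for every $N$ and $\tau_0$*
$$\int\varphi(x)\,p_t(dx|y)=\sum_{n=0}^N\varepsilon^n\big(a_n(\varepsilon^2t,y)+\ell_n(t,y)\big)+O(\varepsilon^{N+1}). \tag{11}$$
*The estimate is uniform for $0\le t\le\tau_0\varepsilon^{-2}$ and $y\in J$. Moreover,*
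$$\ell_0=\ell_1=0,\qquad a_0=e^{\tau G}\varphi,\qquad a_1=\int_0^\tau e^{(\tau-s)G}G_1e^{sG}\varphi\,ds.$$

If $\kappa\not\equiv0$, then $G_1\ne0$, and the rate $\varepsilon$ of convergence to the diffusion cannot be improved.

To treat general $U$ we bound the probability of leaving a neighbourhood of $y$. Let $\nu$ range over a regular family of probability measures, and let $\alpha$ be real and small. Then
$$(V_\varepsilon+\alpha j_\varepsilon)(1+\alpha Rj)=O(\alpha^2+|\alpha|\varepsilon)\quad\text{in }\mathcal F,\qquad \nu_t^\alpha(1+\alpha Rj)=N_t\,(1+O(\alpha)).$$
By (6) and Gronwall's inequality,
$$\nu(e^{\alpha Q_t})=N_t\le3\exp\big(C(\alpha^2+|\alpha|\varepsilon)t\big).$$
Take $\alpha=\pm\alpha_0/\sqrt t$ and apply this to the regular family $(\nu^y)_s$. It gives
$$\mathbb E|z_{s+t}-z_s|^{2p}\le C_p(\varepsilon^2t)^p$$
for $1\le t\le\tau_0\varepsilon^{-2}$. For $t\le1$ this bound is immediate. Kolmogorov's chaining estimate then gives $\mathbb E\sup_{s\le t}|z_s-y|^{2p}\le C_p(\varepsilon^2t)^p$.

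Given a general $U$, multiply it by a cut-off function of $z$ equal to one near $y$. The two systems have the same trajectories until $z$ leaves that neighbourhood. Also, $z$ is bounded on the total energy surface. Therefore *(11) holds for general $U$, with the coefficients of the cut-off interaction and an additional error $O((\varepsilon^2t)^p)$ for every $p$.* For $t\le\varepsilon^{-2+\delta}$ this error is smaller than every power of $\varepsilon$.

## IV. Heat flow at intermediate times

Fix $y\in I$ with $D(y)>0$, and let $1\le t\le\varepsilon^{-2}$. The two small parameters are
$$h=\varepsilon\sqrt t,\qquad \eta=t^{-1/2}.$$
Note that $\varepsilon=h\eta\le\eta$. Unless another argument is shown, the coefficients $D,D',b,\beta,\kappa$ are evaluated at $y$.

Apply (11) to $x-y$ and $(x-y)^2$. Since $a_1=O(\tau)$, we find that $m_t=\tau b$ and $\sigma_t^2=2\tau D$, both up to $O(\tau^2+\varepsilon^2)$. Hence:

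**Drift and Variance.** *For every smooth bounded interaction with $D(y)>0$,*
$$m_t=\frac{\sigma_t^2}{2}\Big(\frac1{T_1}-\frac1{T_2}+\frac{D'}D\Big)+\varepsilon^2t\;O\Big(\frac1t+\varepsilon^2t\Big). \tag{12}$$

The term $D'/D$ agrees with [6,8]. The two errors measure the ratios of the mixing time to $t$ and of $t$ to the equilibration time.

The second relation in (1) requires test functions on the shrinking scale $h$. Put $w=(z-y)/h$, and let $g$ be a Schwartz function. By the preceding section we may take $U$ confined.

Cutting off $\hat g$ smoothly to $|\lambda|\le\sqrt t$ changes $g$ uniformly by less than any power of $\eta$. It also keeps $g$ in a bounded set of Schwartz functions. After this change, with $\nu=\nu^y$,
$$g(w)\,\nu_s=\frac1{2\pi}\int\hat g(\lambda)\,\nu_s^{i\lambda\eta}\,d\lambda.$$
Regularity and (7) now give, for $F$ bounded in $\mathcal F$,
$$\nu_s(g(w)F)=O(1),\qquad \nu_s(g(w)F)=O(e^{-\gamma s}+\eta)\ \text{ if }\Pi F=0. \tag{13}$$

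Let $g_r$, $0\le r\le1$, be a smooth bounded family of such functions, and put $\varphi_s=g_{s/t}(w)$. For $k\le n$,
$$\varepsilon^n\varphi_s^{(k)}=\varepsilon^{n-k}\eta^kg_{s/t}^{(k)}(w),$$
and the prefactor is at most $\eta^n$. Each $s$-derivative supplies a further $\eta^2$. Equations (8) and (13) thus imply
$$\frac d{ds}\nu_s(W\varphi_s)=\nu_s\big((\partial_s+\varepsilon^2G+\varepsilon^3G_1)\varphi_s\big)+O\big(\eta^3(e^{-\gamma s}+\eta)\big).$$

The error integrates over $[0,t]$ to $O(\eta^2)$. Replacing $W\varphi_s$ by $\varphi_s$ at the endpoints also costs $O(\eta^2)$. At $s=t$ this follows from (13). At $s=0$ it follows from $\Pi\chi_1=0$ and $\rho_\varepsilon=1+O(\varepsilon)$.

Taylor expansion of the coefficients at $y$ gives, in the supremum norm,
$$t(\varepsilon^2G+\varepsilon^3G_1)g_r(w)=(D\partial_w^2+K)g_r+O(h^2+\eta^2),$$
where
$$K=h(D'w\,\partial_w^2+b\,\partial_w)+\eta\kappa\,\partial_w^3.$$

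Choose $g_r=g_r^0+g_r^1$, where $g_1^0=g$, $g_1^1=0$, and
$$(\partial_r+D\partial_w^2)g^0=0,\qquad (\partial_r+D\partial_w^2)g^1=-Kg^0.$$
These equations preserve the Schwartz class and the support of the Fourier transform. The leftover term $Kg^1$ is $O(h^2+\eta^2)$. Consequently
$$\nu_t(g(w))=g_0^0(0)+g_0^1(0)+O(h^2+\eta^2).$$
Finally,
$$g_0^1(0)=\int_0^1\big(e^{rD\partial^2}Ke^{(1-r)D\partial^2}g\big)(0)\,dr.$$
We evaluate this using $(e^{rD\partial^2}w\psi)(0)=2Dr\,(e^{rD\partial^2}\psi')(0)$. The result is:

**Corrected Central Limit Theorem.** *Let $Z$ be a centred Gaussian variable of variance $2D$. For every Schwartz function $g$, uniformly for $1\le t\le\varepsilon^{-2}$,*
$$\int g\Big(\frac{x-y}h\Big)p_t(dx|y)=\mathbb E\big[g(Z)+hb\,g'(Z)+(hDD'+\eta\kappa)g'''(Z)\big]+O(h^2+\eta^2). \tag{14}$$

This proves the Gaussian hypothesis of [1] for smooth test functions throughout $1\ll t\ll\varepsilon^{-2}$. The correction terms agree with the formal ones of [10], computed there at $t=1/\varepsilon$.

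Now take $g\ge0$ smooth, compactly supported and nonzero. Integrate (14) by parts, and compare $g(w)$ with $g(-w)$. For small $h$ and $\eta$ we get the following replacement for the second relation in (1):
$$\log\frac{\mathbb E\,g\big((z_t-y)/h\big)}{\mathbb E\,g\big(-(z_t-y)/h\big)}=\overline{u\Lambda(u)}+O\Big(\frac1t+\varepsilon^2t\Big),$$
$$\Lambda(u)=\beta+\frac{D'}D+\Big(\frac{D'}{2D}+\frac{\kappa}{2D^2\,\varepsilon t}\Big)\Big(\frac{u^2}{2D\varepsilon^2t}-3\Big). \tag{15}$$
The bar denotes the average over $u$ with weight $g(u/h)e^{-u^2/(4Dh^2)}$.

Suppose $\kappa\neq0$. For $1\ll t\ll1/\varepsilon$, the $\kappa$ term has size $\eta$. It dominates both the error and the thermodynamic term $\beta u=O(h)$. For $1/\varepsilon\ll t\ll\varepsilon^{-2}$, the $\kappa$ term and the error are both $o(h)$.

The functions $w$ and $w^3$ are linearly independent, so the additional terms cannot cancel for all $g$. Hence, when $\kappa\ne0$ and $h,\eta\to0$, *the second relation in (1) holds with error $o(h)$ for all such $g$ if and only if $D'(y)=0$ and $\varepsilon t\to\infty$.*

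## V. Detailed balance without time reversal

Energy dependence of $D$ spoils (1) even for reversible systems. The symmetry that time reversal would guarantee is that of the joint measure $e^{f_\varepsilon(y)}p_t(dx|y)\,dy$. For confined $U$ and $\varphi,\psi\in C_c^\infty(I)$, set
$$\mathcal K(\psi,\varphi)=\iint\psi(y)\varphi(x)\,e^{f_\varepsilon(y)}p_t(dx|y)\,dy.$$

Write $f_\varepsilon=f+\varepsilon f_1+O(\varepsilon^2)$, $\varphi_s=e^{sG}\varphi$ and $\psi_s=e^{sG}\psi$. The operator $G$ is symmetric for the scalar product $(\cdot,\cdot)$ of $L^2(e^fdx)$. By (11),
$$\mathcal K(\psi,\varphi)=(\psi,\varphi_\tau)+\varepsilon(f_1\psi,\varphi_\tau)+\varepsilon\int_0^\tau(\psi_{\tau-s},G_1\varphi_s)\,ds+O(\varepsilon^2).$$
The first term is symmetric in $\psi,\varphi$. For the second we use
$$(f_1\psi,\varphi_\tau)-(f_1\psi_\tau,\varphi)=\int_0^\tau\frac d{ds}(f_1\psi_{\tau-s},\varphi_s)\,ds.$$
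With $\mathcal M=e^f(G_1+f_1G)$, it follows that
$$\mathcal K(\psi,\varphi)-\mathcal K(\varphi,\psi)=\varepsilon\int_0^\tau\!\!\int\big(\psi_{\tau-s}\,\mathcal M\varphi_s-\varphi_s\,\mathcal M\psi_{\tau-s}\big)\,dx\,ds+O(\varepsilon^2).$$

The operator $\mathcal M$ has order at most three and compactly supported coefficients. It annihilates constants, and by (9) so does its transpose. Therefore
$$\mathcal M=\partial\,(e^f\kappa\,\partial+d)\,\partial$$
for some smooth function $d$. The part containing $d$ is symmetric and cancels. One integration by parts gives:

**Defect of Detailed Balance.** *For confined $U$, uniformly for $\tau=\varepsilon^2t\le\tau_0$,*
$$\mathcal K(\psi,\varphi)-\mathcal K(\varphi,\psi)=\varepsilon\int_0^\tau\!\!\int e^f\kappa\,\big(\psi_{\tau-s}''\,\varphi_s'-\psi_{\tau-s}'\,\varphi_s''\big)\,dx\,ds+O(\varepsilon^2). \tag{16}$$
*Detailed balance thus always holds up to $O(\varepsilon)$. It holds up to $O(\varepsilon^2)$ for all $\varphi,\psi,\tau$ if and only if $\kappa\equiv0$.*

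For the "only if" part, choose $\varphi,\psi$ with $\int e^f\kappa(\psi''\varphi'-\psi'\varphi'')\,dx\ne0$ and take $\tau$ small.

## VI. Examples and range of validity

Our assumptions hold for geodesic flows on compact connected manifolds of negative curvature. These are contact Anosov flows, which mix exponentially by Liverani's theorem [16]. Homogeneity in the momentum gives local uniformity in the energy.

The same argument applies to $H_i=\frac12(|p|+p\cdot v(q))^2$, smoothed near $p=0$, for a sufficiently small smooth vector field $v$. These flows are still contact and Anosov, but momentum reversal is no longer a symmetry.

It remains to show that $\kappa$ can be nonzero. For fixed $y$, the numbers $D(y)$ and $\kappa(y)$ are continuous quadratic and cubic forms in the restriction of $U$ to $M_y$. By stationarity, the symmetric trilinear form associated with $\kappa$ is
$$\tfrac16\iint_{\mathbb R^2}\langle j^0\,j_s^1\,j_{s'}^2\rangle_y\,ds\,ds',$$
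where $j^k$ is the current of an interaction $U_k$.

Choose centred smooth functions $A_1,A_2$ on the two shells with nonzero third moments. Set $U_k=(e^{r_kY_1}A_1)A_2$, with $r_0=0$. Let $C_1$ and $C_2$ be the triple correlation functions of $Y_1A_1$ and $A_2$. The trilinear form becomes
$$-\tfrac16\iint C_1(s+r_1,s'+r_2)\,C_2(s,s')\,ds\,ds'.$$

Both correlations decay exponentially, so their Fourier transforms are real analytic. The transform of $C_2$ is not identically zero, since $C_2(0,0)\neq0$. Up to a nonzero constant, the transform of $C_1$ is $\omega_1\omega_2(\omega_1+\omega_2)$ times that of the triple correlation of $A_1$. It too is not identically zero.

A product of two nonzero real analytic functions is nonzero. The displayed integral therefore differs from zero for some $r_1,r_2$. The same argument with pair correlations shows that $D(y)$ is a nonzero quadratic form. A nonzero continuous polynomial has a closed, nowhere dense zero set. Thus:

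**Generic Irreversibility.** *For every pair of systems satisfying the assumptions of Section I and every $y\in I$, the interactions with $D(y)>0$ and $\kappa(y)\ne0$ are open and dense in the $C^\infty$ topology.*

The direction of the mean heat flow also depends on the interaction. Multiplying $U$ by $e^{c(z-y)}$ near $z=y$ adds $2c$ to $D'/D$ and leaves $\beta$ unchanged. By (12), either sign of $m_t$ can occur at given temperatures. For $1\ll t\ll\varepsilon^{-2}$, heat flows on average from hot to cold whenever $|D'/D|<|\beta|$.

All our estimates concern smooth test functions, so we make no claim about pointwise densities or far tails. The constants depend on the number of degrees of freedom. Without confinement, (11) is informative only for $t\ll\varepsilon^{-2}$, because at later times the energy may leave the region where the shells are chaotic.

## References

1. H. H. Rugh, *Micro-canonical thermodynamics: Why does heat flow from hot to cold*, arXiv:1202.2526.
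2. C. Jarzynski and D. K. Wójcik, Phys. Rev. Lett. **92**, 230602 (2004).
3. M. Wilkinson, J. Phys. A **23**, 3603 (1990).
4. G. Bunin, L. D'Alessio, Y. Kafri and A. Polkovnikov, *Universal energy fluctuations in thermally isolated driven systems*, arXiv:1102.1735.
5. G. Bunin and Y. Kafri, *Dynamics of energy fluctuations in equilibrating and driven-dissipative systems*, arXiv:1202.5053.
6. I. Tikhonenkov, A. Vardi, J. R. Anglin and D. Cohen, *Minimal Fokker–Planck theory for the thermalization of mesoscopic subsystems*, arXiv:1210.2607.
7. M. Ding, *Thermodynamics of finite systems with arbitrary dynamics*, arXiv:2612.40877.
8. D. Dolgopyat and C. Liverani, *Energy transfer in a fast-slow Hamiltonian system*, arXiv:1010.3972.
9. D. Dolgopyat, *Averaging and invariant measures*, Mosc. Math. J. **5**, 537 (2005).
10. J. Wouters and G. A. Gottwald, *Edgeworth expansions for slow-fast systems with finite time scale separation*, arXiv:1708.06984.
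11. G. C. Papanicolaou, *Asymptotic analysis of transport processes*, Bull. Amer. Math. Soc. **81**, 330 (1975).
12. V. Baladi and M. Tsujii, *Anisotropic Hölder and Sobolev spaces for hyperbolic diffeomorphisms*, arXiv:math/0505015.
13. F. Faure, N. Roy and J. Sjöstrand, *Semi-classical approach for Anosov diffeomorphisms and Ruelle resonances*, arXiv:0802.1780.
14. L. Hörmander, *The Analysis of Linear Partial Differential Operators*, Vol. I, Ch. 8, and Vol. III, Ch. 18 (Springer).
15. D. W. Stroock and S. R. S. Varadhan, *Multidimensional Diffusion Processes* (Springer, 1979).
16. C. Liverani, *On contact Anosov flows*, Ann. of Math. **159**, 1275 (2004).
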